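\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\link}{link}

\title{\large\bfseries QUASIPOSITIVE ANNULI SEEN END-ON}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{modulus of quasipositivity} $q(K)$ of a knot $K$ is the largest
framing of a quasipositive annulus with core $K$. Rudolph expressed $q(K)$ in
terms of positive plats, bounded it above by link polynomials, and so computed
it for positive closed braids, two-strand torus knots and most positive
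pretzels. This paper gives short proofs of these results. Seen along its own
framing, the core of a quasipositive annulus is a stack of semicircles, and an
induction with two cases then yields the HOMFLY and Kauffman bounds together,
over the integers. The proof needs no state model, no congruence between
polynomials, no inequality for braids and no Legendrian moves.
\end{abstract}

\section{Background Material}

Links are non-empty, piecewise-smooth and oriented, and lie in $\R^3$ with
right-handed coordinates $(x,y,\zeta)$. We write $\ord_v$ and $\deg_v$ for the
least and greatest exponents of $v$ in a Laurent polynomial.

\subsection{Framed Links and Quasipositive Annuli}

Let $f$ be a framing of $L$, and $L'$ the push-off it defines. The union of
annuli that joins $L$ to $L'$ is denoted $A(L,f)$; its boundary is $L\cup -L'$.
Put
\[
\omega(L,f):=\link(L,L')=\sum_i f(K_i)+2\sum_{i<j}\link(K_i,K_j),
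\]
where the $K_i$ are the components of $L$. For a knot, $\omega=f$. For the
blackboard framing of a diagram $D$, $\omega$ is the writhe $w(D)$.

A surface is \emph{quasipositive} if it is isotopic to one built as follows.
Take finitely many disks, one in each half-plane $\{x=i,\ \zeta\le0\}$, each
with a long edge in the plane $\zeta=0$. For $t=1,\dots,n$, join the edges of
two of the disks by a band that follows a semicircle in
$\{y=t,\ \zeta\ge0\}$ and has one positive half twist. The sign is such that
two disks and two bands make the unknotted annulus of framing $-1$, whose
boundary is the positive Hopf link. These are the surfaces $S(\mathbf b)$ of
\cite{R}, for $\mathbf b$ quasipositive. For a knot $K$,
\[
q(K):=\sup\{f: A(K,f)\text{ is quasipositive}\}.
\]

\subsection{Upright Diagrams and Positive Plats}

Call a link diagram $D$ \emph{upright} if its height function has finitely
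many local extrema, none at a crossing, and every crossing looks like a
positive braid generator: the overstrand runs from lower left to upper right,
and the understrand from lower right to upper left. Orientations play no part
in this condition. Let $m(D)$ be the number of local maxima. Any diagram can be
made upright by turning its crossings. A \emph{positive plat} is an upright
diagram made of a positive braid on $2m$ strings, closed by $m$ disjoint caps
above and $m$ disjoint cups below.

\subsection{Link Polynomials}

For a framed link, normalize the HOMFLY polynomial $P_L(v,z)$ and the Kauffman
polynomial $F_L(a,z)$ by
\[
\cP:=v^{-\omega}P_L(v,z),\qquad \cF:=v^{-\omega}F_L(v^{-1},z).
\]
The existence of $P$ and $F$ \cite{HOMFLY,PT,K} says that these invariants of
framed links have the following properties, diagrams being given the
blackboard framing.
\begin{enumerate}
\item[(S1)] Let $D_+$ and $D_-$ differ by switching one crossing, let $D_0$ be
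its oriented smoothing, and let $D_\infty$ be its other smoothing. Then $\cF$
does not depend on orientation, and
\[
\cP(D_+)-\cP(D_-)=z\,\cP(D_0),\qquad
\cF(D_+)+\cF(D_-)=z\,\cF(D_0)+z\,\cF(D_\infty).
\]
\item[(S2)] Inserting a negative curl multiplies $\cP$ and $\cF$ by $v$.
\item[(S3)] Both equal $1$ on the $0$-framed unknot. Adding a split
$0$-framed unknot multiplies them by $\delta_P=(v^{-1}-v)/z$ and
$\delta_F=(v^{-1}+v)/z-1$, respectively.
\end{enumerate}
For a knot, neither polynomial contains a negative power of $z$. Nothing more
about $P$ and $F$ is assumed.

\subsection{Summary of Results}

\begin{main}
Let $K$ be a knot.
\begin{enumerate}
\item[\rm(A)] $q(K)$ is the maximum of $w(D)-m(D)$ over all positive plats $D$
that represent $K$.
\item[\rm(B)] If $A(L,f)$ is quasipositive, then
$\ord_vP_L\ge\omega(L,f)+1$ and $\deg_aF_L\le-\omega(L,f)-1$. In particular,
\[
q(K)\le-1+\ord_vP_K,\qquad q(K)\le-1-\deg_aF_K.
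\]
\item[\rm(C)] If $K$ is the closure of a positive braidword with $e$ letters
on $n$ strings, then $q(K)=e-n$. If $K$ has a positive pretzel diagram $D$
with $k\ge2$ columns, then $q(K)=w(D)-k$.
\end{enumerate}
\end{main}

This contains the lower bounds, upper bounds and calculations of Rudolph
\cite{R}. The forms in which he states the upper bounds are recovered in
Corollaries~\ref{special} and~\ref{framed}. His side results on connected
sums and slice knots are not treated here. All three statements are known; the
contribution is the proof, and chiefly that of (B) in Section~3, where it is
compared with earlier ones.

\section{Fences and Lower Bounds}

In this section quasipositive annuli and positive plats are both translated
into fences.

\subsection{Fences}

A \emph{fence} is a non-empty sequence $\Phi=(W_1,\dots,W_n)$ of two-element
subsets of $\R$, such that each number that occurs at all occurs exactly twice.
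Realize $W_t=\{i,j\}$ as a \emph{wire}: the semicircle in
$\{y=t,\ \zeta\ge0\}$ with feet $(i,t,0)$ and $(j,t,0)$. Whenever
$i\in W_s\cap W_t$ with $s<t$, add the \emph{post}
$\{i\}\times[s,t]\times\{0\}$, of \emph{length} $t-s$. The wires and posts form
a link $L(\Phi)$, which we orient arbitrarily and frame by the constant vector
\[
\bu:=(1,-1,0).
\]
No vector $(\lambda,-1,0)$ with $\lambda>0$ is ever tangent to $L(\Phi)$, so
all these vectors give the same framing. The framed link is unchanged if the
abscissae of the posts, or the levels of the wires, are moved without changing
their order.

Projection to the $(x,y)$-plane gives a diagram in which horizontal wires cross
over vertical posts. Turn it counterclockwise through $45^\circ$. The result is
an upright diagram $U(\Phi)$, whose maxima and minima come from the upper right
and lower left corners.

\begin{lemma}\label{writhe}
$\omega(L(\Phi))=w(U(\Phi))-m(U(\Phi))$.
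\end{lemma}

\begin{proof}
In the $(x,y)$-plane, $L(\Phi)$ and $L(\Phi)+\varepsilon\bu$ cross twice near
each crossing of the diagram, both times with the sign of that crossing. They
cross once near each of the $2m$ upper right and lower left corners. There, up
to reversing both orientations, an eastbound wire passes over a southbound
post, so the sign is negative. There are no other crossings, and the linking
number is half the sum of the signs.
\end{proof}

\subsection{Fences and the Modulus of Quasipositivity}

\begin{lemma}\label{annuli}
$A(L,f)$ is quasipositive if and only if $(L,f)$ is isotopic to $L(\Phi)$ for
some fence $\Phi$.
\end{lemma}

\begin{proof}
Let a quasipositive surface be a union of annuli. A disk that meets only one
band can be removed, together with that band, by an isotopy. After all such
removals every disk meets at least two bands, hence exactly two, because the
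Euler characteristic is $0$. So the bands form a fence $\Phi$, and $L(\Phi)$ is
the core of the surface. Conversely, every fence arises in this way.

It remains to see that $\bu$ is transverse to the surface, and so defines the
surface framing. The disks have normal $e_x$. Along a wire, parametrized from
left to right by $\theta\in[0,\pi]$, let $\nu=(\cos\theta,0,-\sin\theta)$ be
the inward radial direction. The band with normal
$N=\cos\theta\,\nu-\sin\theta\,e_y$ has one half twist, and
$N\cdot\bu=\cos^2\theta+\sin\theta>0$. This half twist is the positive one: by
Lemma~\ref{writhe}, two disks and two such bands form an annulus of framing
$0-1=-1$.
\end{proof}

\begin{lemma}\label{plats}
Every upright diagram has the same link type, $w$ and $m$ as some $U(\Phi)$.
Every $U(\Phi)$ has the same link type, $w$ and $m$ as some positive plat.
\end{lemma}

\begin{proof}
By a planar isotopy, arrange an upright diagram in horizontal strips, each
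containing vertical strands and one crossing, cap or cup. Draw the crossings,
caps and cups with segments of slope $\pm1$, and replace the vertical strands
by narrow monotone zigzags with the same slopes. Shift the segments slightly so
that no two are collinear. All overstrands have slope $+1$, so the result is
some $U(\Phi)$.

Given $U(\Phi)$, move it slightly so that no two of its corners and crossings
lie on one vertical line. Pull each maximum straight up, and each minimum
straight down, in a thin finger, until it is clear of the diagram. Let the
fingers pass under the segments of slope $+1$ and over those of slope $-1$.
This is a sequence of second Reidemeister moves. It creates no extrema, and
the new crossings are upright. The result is a positive plat.
\end{proof}

\begin{theorem}\label{lower}
$q(K)$ is the supremum of $w(D)-m(D)$ over the upright diagrams $D$ of $K$,
and also over the positive plats among them. In particular $q(K)>-\infty$.
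\end{theorem}

\begin{proof}
Combine Lemmas~\ref{writhe}, \ref{annuli} and~\ref{plats}.
\end{proof}

By (B) the supremum is finite, hence attained, and this will complete (A).

\medskip\noindent
{\bf Historical remark.} Fences and the results of this section are Rudolph's
\cite{R}, and the arguments follow his, with the vector $\bu$ doing the work of
his pictures. Our fences are his \emph{annular} fences. They are also known as
square bridge projections \cite{L}, arc presentations \cite{Cr} and grid
diagrams.

\section{Upper Bounds}

In this section we look at a fence along its framing. The framing then becomes
the blackboard framing, and (S1)--(S3) apply with no correction terms.

\subsection{The End View}

Project $L(\Phi)$ by $(x,y,\zeta)\mapsto(x+\lambda y,\zeta)$, where $\lambda>0$
is small. The direction of projection is the framing vector $(\lambda,-1,0)$.
Since $e_x\times e_\zeta=-e_y$, the viewer is on the side where $y$ is small.
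So the framed link $L(\Phi)$ is given by the following diagram, its
\emph{end view}.
\begin{itemize}
\item The post at $i$ is a short interval $[i^-,i^+]$ of the horizontal axis,
and these intervals are disjoint.
\item Each wire is a semicircle above the axis. Of the two wires that meet the
post at $i$, the earlier ends at $i^-$ and the later at $i^+$.
\item Two wires cross once if their feet alternate along the axis, and
otherwise not at all. The earlier wire passes over the later.
\end{itemize}

Two consecutive wires lie in a slab of the half-space $\zeta>0$ that contains
nothing else. In the end view, every other wire lies over both or under both.
So the tangle formed by these two wires can be isotoped in the upper
half-plane, keeping its ends fixed, without regard to the other wires.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.45,thick,
  over/.style={preaction={draw,white,line width=4pt}}]
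\draw (0,0) arc (180:0:2);
\draw[over] (3,0) arc (180:0:2);
\draw (3,0)--(4,0);
\node at (2,2.7) {$W_{t+1}$}; \node at (5,2.7) {$W_t$};
\node at (2.8,-.7) {$p^-$};   \node at (4.4,-.7) {$p^+$};
\begin{scope}[xshift=11cm]
\draw (1,0) arc (180:0:1); \draw[over] (0,0) arc (180:0:1);
\end{scope}
\begin{scope}[xshift=15.5cm]
\draw (0,0) arc (180:0:1); \draw[over] (1,0) arc (180:0:1);
\end{scope}
\begin{scope}[xshift=20cm]
\draw (0,0) arc (180:0:.5); \draw (2,0) arc (180:0:.5);
\end{scope}
\begin{scope}[xshift=24.5cm]
\draw (0,0) arc (180:0:1.5); \draw (1,0) arc (180:0:.5);
\end{scope}
\end{tikzpicture}
\caption{Consecutive wires seen end-on. Left: Case 1. Right: Case 2.}
\end{figure}

\subsection{The Induction}

\begin{theorem}\label{key}
For every fence $\Phi$, with any orientation, $\ord_v\cP(L(\Phi))\ge1$ and
$\ord_v\cF(L(\Phi))\ge1$.
\end{theorem}

\begin{proof}
Write $J(\Phi)$ for either invariant, and $\delta$ for its factor in (S3), so
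that $\ord_v\delta=-1$. We use induction on the number $n$ of wires and, for
fixed $n$, on the length $h$ of a shortest post. Let such a post stand at $p$.

\smallskip\noindent
\emph{Case 1: $h=1$.} The post joins wires $W_t=\{p,r\}$ and
$W_{t+1}=\{p,s\}$. Follow $W_t$ down to $p^-$, cross to $p^+$, and go up
$W_{t+1}$. If the two wires cross, this path runs counterclockwise round a
triangle with base $[p^-,p^+]$, passing over at the apex on the way in and
under on the way out. That is a negative curl.

Suppose $r\ne s$. After removing the curl, if there is one, we can isotope the
path to a single wire $\{r,s\}$. Let $\Phi'$ be the fence with this wire in
place of $W_t,W_{t+1}$. By (S2), $J(\Phi)$ is $J(\Phi')$ or $vJ(\Phi')$.

Suppose $r=s$. The wires have feet $p^-,r^-$ and $p^+,r^+$, so they do cross,
and they form a split unknot with one negative curl. If $n=2$, then
$J(\Phi)=v$. Otherwise $J(\Phi)=v\delta J(\Phi')$, where $\Phi'$ is obtained by
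deleting both wires.

In either event $\Phi'$ has fewer wires than $\Phi$, so $\ord_vJ(\Phi)\ge1$.

\smallskip\noindent
\emph{Case 2: $h\ge2$.} Let $W_t$ be the later of the two wires at $p$. No post
has length $1$, so $W_{t-1}$ and $W_t$ end on four different posts, and the
other ends of these posts are at levels other than $t-1$ and $t$. There are
three ways to split the four feet into two pairs. For each of them, replace
$W_{t-1},W_t$ by the two pairs, \emph{putting the pair that contains $p$
first}. This gives three fences with $n$ wires. In each the post at $p$ has
length $h-1$, so the theorem holds for all three. Their end views have the same
feet as that of $\Phi$.

If $W_{t-1}$ and $W_t$ do not cross, their order is immaterial, and $\Phi$ has
the same end view as one of the three. If they do cross, the three end views
are obtained from that of $\Phi$ by switching this crossing and by smoothing it
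in the two possible ways. By (S1), $J(\Phi)$ is then a linear combination of
the values of $J$ on these fences, suitably oriented, with coefficients in
$\{0,\pm1,\pm z\}$. So $\ord_vJ(\Phi)\ge1$.
\end{proof}

By Lemma~\ref{annuli} and the definitions of $\cP$ and $\cF$,
Theorem~\ref{key} is exactly (B). Thus (A) and (B) are proved.

\subsection{Other Forms of the Bounds}

\begin{corollary}\label{upright}
If $D$ is an upright link diagram, then $\ord_v\cP(D)$ and $\ord_v\cF(D)$ are
at least $1-m(D)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{writhe} and~\ref{plats}, some fence represents the same link
with $\omega=w(D)-m(D)$. Its invariants are $v^{m(D)}$ times those of $D$.
\end{proof}

\begin{corollary}\label{special}
The bounds in {\rm(B)} remain true after reducing $F$ modulo $2$. For a knot
they also remain true after setting $z=0$ or $z=1$. In particular they hold for
the polynomials of \cite{R},
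\[
R_K=P_K(v,0),\qquad F_K^*=F_K \bmod 2,\qquad G_K^k=F_K^*(a,k)\quad(k=0,1).
\]
\end{corollary}

\begin{proof}
These operations neither lower $\ord_v$ nor raise $\deg_a$.
\end{proof}

\begin{corollary}\label{framed}
If $A(L,f)$ is quasipositive, then $\ord_vP_{\partial A(L_1,f)}\ge1$ for every
sublink $L_1$ of $L$. For a knot, put
$\{K,f\}:=\delta_PP_{\partial A(K,f)}-1$. Then
$q(K)\le\frac12\ord_v\{K,0\}$.
\end{corollary}

\begin{proof}
A sublink of a fence is a fence, so we may take $L_1=L(\Phi)$. Then
$\partial A(L_1,f)=L_1\cup-(L_1+\varepsilon\bu)$ is again a fence. Its two
halves are oppositely oriented, so it has $\omega=0$, and Theorem~\ref{key}
gives the first claim.

Hence $\ord_v\{K,q(K)\}\ge0$. Applying (S1) at a twist of the annulus gives
$P_{\partial A(K,f-1)}=vz+v^2P_{\partial A(K,f)}$, that is,
$\{K,f-1\}=v^2\{K,f\}$. So $\{K,0\}=v^{2q(K)}\{K,q(K)\}$.
\end{proof}

\begin{remark}
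A Legendrian front, turned on its side and with its cusps rounded, is an
upright diagram, and $w-m$ is its Thurston--Bennequin invariant. So
Corollary~\ref{upright} also gives the HOMFLY and Kauffman bounds on that
invariant. Its maximum is $q$ \cite{R95}.
\end{remark}

\noindent
{\bf Historical remark.} Rudolph derived his bounds from the
Morton--Franks--Williams inequality \cite{M,FW}, applied to the boundary of the
annulus. For $F$ he also needed his congruence modulo $2$ \cite{R90}. Later
proofs of the Kauffman bound, over the integers, include those of Chmutov and
Goryunov \cite{CG}, of Tabachnikov \cite{T}, who uses Turaev's state model, and
of Ferrand \cite{Fe}, who combines Jaeger's formula with the
Morton--Franks--Williams inequality. The simplest earlier proof that I know for
both polynomials is Ng's skein induction on fronts \cite{N}. It rests on a
lemma of Rutherford \cite{Ru}, which simplifies a front by Legendrian
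Reidemeister moves and skein moves and is proved there in ten subcases. The two
cases above take the place of that lemma.

The moves in the induction are not new. Morton and Beltrami \cite{MB} bounded
the $a$-spread of $F$ in terms of the arc index by a skein argument on stacked
arcs, and the end view is a diagram of their kind. Cornwell \cite{C1,C2} treats
the exchange of interleaved columns of a grid diagram as a crossing change. He
proves the HOMFLY bound in lens spaces by commutations and destabilizations,
using a complexity function and formulas for the contact invariants. Two things
shorten the argument here. The end view is taken along the framing, so the only
sign the induction has to check is that of one curl. And the wires of a
smoothing may be put in either order, so all three new terms shorten the same
post and no crossings need be counted.

\section{Some Calculations}

We prove (C). In each case the lower bound is Theorem~\ref{lower}, applied to
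the obvious diagram.

\subsection{Positive Closed Braids}

The next lemma and its proof are due to Morton \cite{M}.

\begin{lemma}\label{morton}
If a knot $K$ has a diagram with $c$ crossings and $s$ Seifert circles, then
$\ord_vP_K\le\deg_zP_K\le c-s+1$.
\end{lemma}

\begin{proof}
We prove the second inequality for all link diagrams, by induction on $c$. An
oriented smoothing preserves $s$ and lowers $c$ by one. So, by (S1), switching
a crossing does not affect the truth of the inequality, and we may suppose that
the diagram represents an unlink, with $k$ components. Then $\deg_zP=1-k$. Each
oriented smoothing changes the number of components by one, so $s\le k+c$, as
required.

When $z=v^{-1}-v$, the constant $1$ satisfies the relation
$v^{-1}P_+-vP_-=zP_0$ and agrees with $P$ on unlinks. Hence
$P_K(v,v^{-1}-v)=1$. If every monomial $v^iz^j$ of $P_K$ had $i>j$, the left
side would be a polynomial in $v$ without constant term. This proves the first
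inequality.
\end{proof}

\begin{theorem}\label{braids}
If a knot $K$ is the closure of a positive braidword with $e$ letters on $n$
strings, then $q(K)=e-n$.
\end{theorem}

\begin{proof}
The closed braid diagram is upright, with $w=c=e$ and $m=s=n$. By
Theorem~\ref{lower}, (B) and Lemma~\ref{morton},
$e-n\le q(K)\le\ord_vP_K-1\le e-n$.
\end{proof}

The fiber surface of $K$ consists of $n$ disks and $e$ bands \cite{S}, so this
says that $q(K)=\mu(K)-1$, where $\mu$ is the Milnor number.

\subsection{Positive Pretzels and Two-strand Torus Knots}

For integers $r_1,\dots,r_k\ge0$, the \emph{positive pretzel diagram}
$D(r_1,\dots,r_k)$ is the plat of
$\sigma_1^{r_1}\sigma_3^{r_2}\cdots\sigma_{2k-1}^{r_k}$ whose caps and cups
join string $2i$ to string $2i+1$, for $i<k$, and string $1$ to string $2k$. It
is upright, with $m=k$.

\begin{theorem}\label{pretzels}
If $k\ge2$ and $D=D(r_1,\dots,r_k)$ represents a knot $K$, then
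$q(K)=w(D)-k$.
\end{theorem}

\begin{proof}
For any positive pretzel diagram $D$ with $k\ge2$ columns, let $b(D)$ be the
coefficient of $v^{1-k}$ in $\cF(D)$. We show, by induction on $\sum r_i$, that
$b(D)$ is a Laurent polynomial in $z$ with leading term $z^{1-k+\sum r_i}$. For
a knot it follows that $\deg_aF_K\ge k-1-w(D)$, and (B) gives
$q(K)\le w(D)-k$. We use throughout that a positive pretzel diagram with $l\ge1$
columns has $\ord_v\cF\ge1-l$, by Corollary~\ref{upright}.

Suppose some $r_i\ge2$, and apply (S1) in that column. One smoothing is a
pretzel with $k-1$ columns and $r_i-1$ negative curls, which contributes
nothing to $b(D)$. So
\[
b(\dots,r_i,\dots)=z\,b(\dots,r_i-1,\dots)-b(\dots,r_i-2,\dots),
\]
and the claim follows by induction.

Suppose $j\ge1$ of the $r_i$ equal $0$ and the rest equal $1$. Then $D$ is a
$j$-component unlink with $k-j$ positive curls. So
$\cF(D)=v^{j-k}\delta_F^{\,j-1}$ and $b(D)=z^{1-j}$.

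Finally, suppose all $r_i=1$, and write $\cF_k$ for $\cF(D)$. By (S1) and the
previous case, $\cF_k=zv^{1-k}+z\cF_{k-1}-\cF_{k-2}$, where $\cF_0=\delta_F$.
So $b(D)=z$ if $k\ge3$, and $b(D)=z-z^{-1}$ if $k=2$.
\end{proof}

This completes the proof of the Main Theorem. The remaining values computed in
\cite{R} are special cases.

\begin{corollary}
Let $r,s\ge1$ be odd, and let $t\ge0$.
\begin{enumerate}
\item[\rm(i)] The torus knot of type $(2,r)$ has $q=r-2$. The torus knot of
type $(2,-r)$ has $q=-2r$ if $r\ge3$, and $q=-1$ if $r=1$.
\item[\rm(ii)] The pretzel knot $D(r,s,t)$ has $q=r+s-t-3$ if $t$ is even, and
$q=-r-s-t-3$ if $t$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Type $(2,r)$ and the unknot are covered by Theorem~\ref{braids}. Type $(2,-r)$
is $D(1,\dots,1)$, with $r$ columns and writhe $-r$. In $D(r,s,t)$, the
crossings of a column are positive if its two strands run the same way, and
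negative otherwise. For $t$ even the strands run the same way in the first two
columns only, and for $t$ odd in none. Now apply Theorem~\ref{pretzels}.
\end{proof}

\begin{remark}
For $t$ odd, \cite{R} determines $q$ only to within $1$. The exact value is
also known from the sharpness of the Kauffman bound for alternating links
\cite{N05,Ru}.
\end{remark}

\end{document}
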